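\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sh}{\mathscr}
\newcommand{\dbar}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proofstep}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\title{Chen-Jiang decompositions from the Bochner-Kodaira identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chen-Jiang decomposition theorem of Pareschi, Popa and Schnell describes
direct images of canonical bundles on abelian varieties. We deduce it, for all
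smooth projective varieties, from generic vanishing and the Bochner-Kodaira
identity. The summands are split off by wedge products of holomorphic forms,
with no use of Hodge modules or variations of Hodge structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon X\to A$ be a morphism from a smooth complex projective variety to
an abelian variety. The theorems of Green and Lazarsfeld \cite{GL87,GL91},
Simpson \cite{Sim93} and Hacon \cite{Hac04} describe the locus of
$\alpha\in\hat A$ for which $H^k(A,f_*\omega_X\otimes\alpha)\neq0$. Its
components are torsion translates of abelian subvarieties, of codimension at
least $k$. A sheaf for which this inequality is strict for all $k>0$ is called
M-regular.

Chen and Jiang \cite{CJ18} discovered that, for generically finite $f$, the
components of codimension exactly $k$ come from direct summands. They showed
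that
\[
f_*\omega_X\cong\bigoplus_i\alpha_i\otimes p_i^*\sh F_i,
\]
with torsion line bundles $\alpha_i$ and M-regular sheaves $\sh F_i$ on quotients
$p_i\colon A\to A_i$. Pareschi, Popa and Schnell \cite{PPS17} removed the
hypothesis on $f$, as part of a structure theorem for Hodge modules on complex
tori. Their result underlies the later versions for pluricanonical bundles
\cite{LPS20} and klt pairs \cite{Jia20,Men20}. The decomposition is not a formal
consequence of generic vanishing. The non-split extension of $\mathcal O_E$ by
itself on an elliptic curve $E$ has the same cohomology support loci as
$\mathcal O_E$ and no such decomposition, and it even arises from a log canonical
pair \cite{BA26}.

Villadsen \cite{Vil20} found a proof in the projective case that avoids Hodge
modules. It uses the semisimplicity of polarizable variations of Hodge structure,
the global invariant cycle theorem, and Koll\'ar's description of direct images
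by canonical extensions \cite{Kol86}. The summands obtained in this way are then
assembled by the arguments of \cite{CJ18}. We give a proof that needs none of
these steps and treats the higher direct images at the same time.

\begin{mainthm}\label{thm:A}
Let $X$ be a smooth projective variety, $A$ an abelian variety and
$f\colon X\to A$ a morphism. Then $R^jf_*\omega_X$ has a Chen-Jiang decomposition
for every $j\geq0$. In particular, $f_*\omega_X$ has one.
\end{mainthm}

As in \cite{CJ18,Vil20}, we take the generic vanishing theorem as known. The other
inputs are textbook results: the Hodge theorem and the Bochner-Kodaira identity on
the compact manifold $X$, Serre vanishing, and duality for a smooth morphism. We do
not address the more general results of \cite{PPS17} on arbitrary Hodge modules
and non-algebraic tori.

The strategy of splitting off the pullback of a top direct image is that of
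\cite{CJ18,Vil20}. We apply it to one indecomposable summand at a time, much as
\cite{PPS17} reduces to simple objects. Then nothing has to be assembled, and a
short induction on $\dim A$ (Section~\ref{sec:CJ}) reduces Theorem~\ref{thm:A} to
the following statement.

\begin{mainthm}\label{thm:B}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be morphisms of smooth projective
varieties, where $g$ is smooth with connected fibres of dimension $k$. If $\sh F$
is a direct summand of $R^jf_*\omega_X$, then the duality morphism
\[
\Psi_{\sh F}\colon\sh F\to\omega_{Y/Z}\otimes g^*R^kg_*\sh F
\]
is split surjective.
\end{mainthm}

For $\sh F=f_*\omega_X$, with $f$ surjective and $\omega_{Y/Z}$ trivial, this is
\cite[Theorem~B]{Vil20}. It is remarked there that Hodge modules would remove the
assumptions on $g$. When $Z$ is a point and $j=0$, the statement goes back to
Fujita's work over curves \cite{Fuj78}; see also \cite[Theorem~26.4]{HPS18}.

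The new part of this paper is the proof of Theorem~\ref{thm:B}, in
Section~\ref{sec:split}. Take $\sh F=f_*\omega_X$ and $n=\dim X$. Following
Takegoshi \cite{Tak95}, we represent a section of $R^kg_*\sh F$ by a holomorphic
$(n-k)$-form $v$ whose wedge product with every $1$-form from $Z$ is zero. The
formula $\rho\otimes v\mapsto f^*\rho\wedge v$ then defines a morphism in the
direction opposite to $\Psi_{\sh F}$, and two integrals over $X$ show that it is a
right inverse up to an automorphism. The formula makes sense over all of $Y$. So
the singular fibres of $f$ need no attention, and we never change the birational
model.

\section{Preliminaries}

Varieties are defined over $\mathbb C$. We identify coherent sheaves on projective
varieties with their analytifications.

\subsection{Generic vanishing and Chen-Jiang decompositions}

For a coherent sheaf $\sh F$ on an abelian variety $A$, put
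$V^k(\sh F)=\{\alpha\in\hat A\mid H^k(A,\sh F\otimes\alpha)\neq0\}$. The empty set
has infinite codimension.

\begin{definition}
The sheaf $\sh F$ is \emph{M-regular} if $\codim V^k(\sh F)>k$ for all $k>0$. A
\emph{Chen-Jiang decomposition} of $\sh F$ is an isomorphism with a finite direct
sum of sheaves of the form $\alpha\otimes p^*\sh G$. Here $\alpha\in\hat A$ is
torsion, $p\colon A\to B$ is a quotient by an abelian subvariety, and $\sh G$ is
M-regular on $B$.
\end{definition}

We use generic vanishing in the following form, which can also be found in
\cite[Theorem~2.2]{HP05}.

\begin{theorem}[\cite{GL87,GL91,Sim93,Hac04}]\label{thm:GV}
Let $f\colon X\to A$ be a morphism from a smooth projective variety to an abelian
variety, and let $j,k\geq0$. Each irreducible component of $V^k(R^jf_*\omega_X)$
has codimension at least $k$ and is a torsion translate of an abelian subvariety
of $\hat A$.
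\end{theorem}

\subsection{Harmonic forms and higher direct images of canonical bundles}

The results of this subsection are known. The computation is due to Enoki
\cite{Eno93}, and the description of higher direct images to Takegoshi
\cite{Tak95}. Fujisawa \cite{Fuj15} pointed out that this description gives
Koll\'ar's splitting of $\mathbf Rf_*\omega_X$ \cite{Kol86}. In the projective
case the proofs are short, so we include them.

Let $X$ be smooth and projective of dimension $n$, and fix a K\"ahler form
$\kappa$ on $X$. Consider smooth forms with values in a Hermitian line bundle. For
$0\leq j\leq n$, the map $v\mapsto\kappa^j\wedge v/j!$ is a pointwise isometry from
$(n-j,0)$-forms onto $(n,j)$-forms. Its inverse is the Hodge star, up to a constant
of modulus one. Hence for $u$ of type $(n,j)$ and $v$ of type $(n-j,0)$,
\begin{equation}\label{eq:star}
u\wedge\bar v=c\,\langle u,\kappa^j\wedge v\rangle\,dV,
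\qquad
\kappa^j\wedge v\wedge\bar v=c'\,|v|^2\,dV.
\end{equation}
Here the coefficients are paired using the metric, and $c,c'$ are non-zero
constants depending only on $n$ and $j$.

Given a morphism $f\colon X\to Y$ to a smooth projective variety, define the
coherent sheaf
\[
\sh E^j_f=f_*\bigl\{v\in\Omega_X^{n-j}\bigm|
f^*\theta\wedge v=0\text{ for all }\theta\in\Omega^1_Y\bigr\}.
\]
Thus $\sh E_f^0=f_*\omega_X$, and $\sh E^j_f=0$ for $j>n$.

\begin{lemma}\label{lem:harmonic}
Let $L$ be an ample line bundle on $Y$ with a metric of positive curvature. The
harmonic $(n,j)$-forms with values in $f^*L$ are exactly the forms
$\kappa^j\wedge v$ with $v\in H^0(Y,\sh E^j_f\otimes L)$.
\end{lemma}

\begin{proof}
Let $D'+\dbar$ be the Chern connection of $f^*L$ and $\Theta$ its curvature. The
Bochner-Kodaira identity, in the form due to Akizuki and Nakano, is
$\Delta''=\Delta'+[i\Theta,\Lambda]$ \cite[VII.1]{Dem}. We apply it to an
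arbitrary $(n,j)$-form $u=\kappa^j\wedge v/j!$. We have $D'u=0$ for reasons of
type, and $\|D'^*u\|=\|\dbar v\|$ because $D'^*=-{*}\dbar{*}$.

At a given point, choose an orthonormal coframe $e_1,\dots,e_n$ in which
$i\Theta=i\sum_a\lambda_ae_a\wedge\bar e_a$. Since $L$ has positive curvature, all
$\lambda_a\geq0$, and the $e_a$ with $\lambda_a>0$ span the image of
$f^*\Omega_Y^1$ at that point. For $|I|=n-j$, the form $\kappa^j\wedge e_I$ is an
eigenvector of $[i\Theta,\Lambda]$ with eigenvalue $\sum_{a\notin I}\lambda_a$
\cite[VI.5]{Dem}. Therefore
\[
\|\dbar u\|^2+\|\dbar^*u\|^2
=\|\dbar v\|^2+\int_X\sum_a\lambda_a|e_a\wedge v|^2\,dV.
\]
The left side vanishes exactly when $u$ is harmonic. The right side vanishes
exactly when $v\in H^0(Y,\sh E_f^j\otimes L)$.
\end{proof}

Write $\sh A_X^{n,\bullet}$ for the Dolbeault resolution of $\omega_X$, so that
$f_*\sh A_X^{n,\bullet}$ represents $\mathbf Rf_*\omega_X$.

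\begin{proposition}\label{prop:forms}
The maps $v\mapsto\kappa^j\wedge v$ define an $\mathcal O_Y$-linear
quasi-isomorphism
\[
\bigoplus_j\sh E_f^j[-j]\to f_*\sh A_X^{n,\bullet}.
\]
In particular $\sh E^j_f\cong R^jf_*\omega_X$, and for every morphism
$g\colon Y\to Z$ we get a split injection
\[
\iota\colon R^kg_*\sh E_f^j\to R^{j+k}(g\circ f)_*\omega_X.
\]
\end{proposition}

\begin{proof}
The forms $\kappa^j\wedge v$ are $\dbar$-closed, so we have a morphism of
complexes. Let $\phi\colon\sh E^j_f\to R^jf_*\omega_X$ be the induced map of
coherent sheaves. If $L$ is any sufficiently high power of an ample line bundle,
then $H^0(Y,R^jf_*\omega_X\otimes L)=H^j(X,\omega_X\otimes f^*L)$ by Serre
vanishing. By Lemma~\ref{lem:harmonic} and the Hodge theorem, $\phi\otimes L$ is
then bijective on global sections. So $\phi$ is an isomorphism. Applying
$\mathbf Rg_*$ gives the last assertion.
\end{proof}

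\subsection{Relative duality}

Let $g\colon Y\to Z$ be a smooth morphism of smooth projective varieties with
connected fibres of dimension $k$. The trace
$R^kg_*\omega_{Y/Z}\to\mathcal O_Z$ is an isomorphism, and $R^kg_*$ is right
exact. So we may identify $R^kg_*(\omega_{Y/Z}\otimes g^*\sh G)$ with $\sh G$ for
every coherent $\sh G$ on $Z$. Since $R^ig_*$ vanishes on coherent sheaves for
$i>k$, relative duality \cite[III.11]{Har66} says that
\begin{equation}\label{eq:duality}
R^kg_*\colon\Hom(\sh F,\omega_{Y/Z}\otimes g^*\sh G)\to\Hom(R^kg_*\sh F,\sh G)
\end{equation}
is bijective for every coherent $\sh F$ on $Y$. The morphism $\Psi_{\sh F}$ of
Theorem~\ref{thm:B} is the one corresponding to the identity of $R^kg_*\sh F$.

\begin{lemma}\label{lem:criterion}
Let $\sh G=R^kg_*\sh F$. Suppose there is a morphism
$\sigma\colon\omega_{Y/Z}\otimes g^*\sh G\to\sh F$ such that
$T=R^kg_*\sigma\colon\sh G\to\sh G$ is injective. Then $\Psi_{\sh F}$ is split
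surjective.
\end{lemma}

\begin{proof}
The cokernel of $T$ has Hilbert polynomial zero, so $T$ is invertible. The functor
$R^kg_*$ sends $\Psi_{\sh F}\circ\sigma\circ(\id\otimes g^*T^{-1})$ to the
identity of $\sh G$. By \eqref{eq:duality}, this composition is the identity of
$\omega_{Y/Z}\otimes g^*\sh G$.
\end{proof}

\section{Decomposing direct images on abelian varieties}\label{sec:CJ}

In this section we deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:B}. Let
$\mathcal C(A)$ be the class of direct summands of the sheaves $R^jf_*\omega_X$,
for all $j$ and all morphisms $f\colon X\to A$ from smooth projective varieties.
If $\sh F\in\mathcal C(A)$, then:
\begin{enumerate}
\item[(a)] $\sh F\otimes\alpha\in\mathcal C(A)$ for every torsion point
$\alpha\in\hat A$. Indeed, $\omega_X\otimes f^*\alpha$ is a direct summand of
$\pi_*\omega_{X'}$, where $\pi\colon X'\to X$ is the cyclic \'etale cover defined
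by $f^*\alpha$.
\item[(b)] $R^ip_*\sh F\in\mathcal C(B)$ for every homomorphism $p\colon A\to B$
and every $i$, by Proposition~\ref{prop:forms}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every coherent sheaf on $A$ is a finite direct sum of indecomposable ones. So it
is enough to show that each indecomposable $\sh F\in\mathcal C(A)$ is a torsion
twist of the pullback of an M-regular sheaf from a quotient of $A$ by an abelian
subvariety. We use induction on $\dim A$. There is nothing to prove if $\sh F$ is
M-regular, which is always the case when $A$ is a point.

Otherwise, for some $k>0$, the locus $V^k(\sh F)$ has a component $W$ of
codimension at most $k$. Choose $f$ and $j$ such that $\sh F$ is a summand of
$R^jf_*\omega_X$. Then $W\subset V^k(R^jf_*\omega_X)$. By Theorem~\ref{thm:GV},
$W$ is a component of this larger locus, and $W=\alpha+\hat B$ for a torsion point
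$\alpha$ and an abelian subvariety $\hat B$ of codimension $k$. By (a), we may
replace $\sh F$ with $\sh F\otimes\alpha$ and assume that $W=\hat B$. The dual
homomorphism $p\colon A\to B$ is smooth with connected fibres of dimension $k$,
and $\omega_{A/B}$ is trivial.

Put $\sh G=R^kp_*\sh F$. We check that $\sh G\neq0$ in the same way as
\cite{Vil20}. For general $\beta\in\hat B$, none of the sheaves
$R^ip_*\sh F\otimes\beta$ has higher cohomology, by (b) and Theorem~\ref{thm:GV}.
The Leray spectral sequence then gives
\[
H^0(B,\sh G\otimes\beta)=H^k(A,\sh F\otimes p^*\beta)\neq0.
\]

By Theorem~\ref{thm:B}, the non-zero sheaf $p^*\sh G$ is a direct summand of the
indecomposable sheaf $\sh F$. Hence $\sh F\cong p^*\sh G$. The sheaf $\sh G$ lies
in $\mathcal C(B)$ by (b), and it is indecomposable because $p^*\sh G$ is. Since
$\dim B<\dim A$, the induction hypothesis applies to $\sh G$, and pulling back by
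$p$ finishes the proof.
\end{proof}

\section{Splitting by wedge products}\label{sec:split}

It remains to prove Theorem~\ref{thm:B}. Since
$\Psi_{\sh F'\oplus\sh F''}=\Psi_{\sh F'}\oplus\Psi_{\sh F''}$, its conclusion
passes to direct summands. By Proposition~\ref{prop:forms}, we may therefore take
$\sh F=\sh E^j_f$. Put
\[
q=g\circ f,\qquad m=j+k,\qquad \sh G=R^kg_*\sh F.
\]
We will construct a morphism $\sigma$ as in Lemma~\ref{lem:criterion}.

\subsection{The wedge product morphism}

Applied to $f$ and to $q$, Proposition~\ref{prop:forms} gives an injection
\[
\sh G\xrightarrow{\ \iota\ }R^mq_*\omega_X\cong\sh E^m_q,
\qquad\xi\mapsto v_\xi.
\]
Thus $v_\xi$ is a holomorphic $(n-m)$-form, and $\kappa^m\wedge v_\xi$ represents
$\iota(\xi)$. For a local section $\rho$ of $\Omega_Y^k$, consider the holomorphic
$(n-j)$-form $f^*\rho\wedge v_\xi$.

Complete local coordinates $z_1,\dots,z_r$ on $Z$ to local coordinates
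$z_1,\dots,z_r,y_1,\dots,y_k$ on $Y$. Since $q^*dz_a\wedge v_\xi=0$ for all $a$,
the form $f^*\rho\wedge v_\xi$ depends only on the coefficient of
$dy_1\wedge\dots\wedge dy_k$ in $\rho$, that is, on the image of $\rho$ in
$\omega_{Y/Z}$. Its wedge product with the pullback of any $dz_a$ or $dy_b$ is
zero, so it is a section of $\sh E_f^j$. We obtain a morphism
\[
\sigma\colon\omega_{Y/Z}\otimes g^*\sh G\to\sh F,
\qquad\rho\otimes\xi\mapsto f^*\rho\wedge v_\xi.
\]

\subsection{Injectivity on the top direct image}

By Lemma~\ref{lem:criterion}, the next proposition completes the proof of
Theorem~\ref{thm:B}.

\begin{proposition}
The endomorphism $T=R^kg_*\sigma$ of $\sh G$ is injective.
\end{proposition}

\begin{proof}
Choose an ample line bundle $L$ on $Z$ such that $\ker T\otimes L$ is globally
generated and none of the sheaves $R^ig_*\sh F\otimes L$ and
$R^iq_*\omega_X\otimes L$ has higher cohomology. Give $L$ a metric of positive
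curvature. On global sections, $\iota\otimes L$ is the injection
\[
\iota\colon H^0(Z,\sh G\otimes L)=H^k(Y,\sh F\otimes g^*L)
\to H^m(X,\omega_X\otimes q^*L)
\]
induced by $s\mapsto\kappa^j\wedge s$.

Let $\xi\in H^0(Z,\sh G\otimes L)$ satisfy $T\xi=0$, and put
$v=v_\xi\in H^0(Z,\sh E_q^m\otimes L)$. It suffices to show that $v=0$. By
Lemma~\ref{lem:harmonic}, the form $\kappa^m\wedge v$ is harmonic, and hence
orthogonal to $\dbar$-exact forms. So by \eqref{eq:star}, the formula
\[
\ell([u])=\int_Xu\wedge\bar v
\]
defines a linear functional on $H^m(X,\omega_X\otimes q^*L)$. We evaluate it on
two classes.

\proofstep{1}{We have $f^*\rho\wedge v=0$ for every $(k,0)$-form $\rho$ on $Y$.}

The morphism $\Omega^k_Y\to\sh F\otimes g^*L$ given by
$\rho\mapsto f^*\rho\wedge v$ factors through
$\sigma(-\otimes\xi)\colon\omega_{Y/Z}\to\sh F\otimes g^*L$. Applying $R^kg_*$ to
the latter gives the morphism $\mathcal O_Z\to\sh G\otimes L$ defined by $T\xi$,
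which is zero. Hence the induced map
\[
H^k(Y,\Omega_Y^k)\to H^k(Y,\sh F\otimes g^*L)=H^0(Z,\sh G\otimes L)
\]
is zero. Its composition with $\iota$ is induced, up to sign, by the morphism of
Dolbeault complexes
\[
\sh A_Y^{k,\bullet}\to f_*\sh A_X^{n,j+\bullet}\otimes g^*L,
\qquad\rho\mapsto\kappa^j\wedge f^*\rho\wedge v.
\]
Taking $\rho=\eta^k$ for a K\"ahler form $\eta$ on $Y$, we see that
$\kappa^j\wedge f^*\eta^k\wedge v$ is $\dbar$-exact. Applying $\ell$ gives
\[
\int_X\kappa^j\wedge f^*\eta^k\wedge v\wedge\bar v=0.
\]
In a local $\eta$-orthonormal coframe $(\theta_a)$ on $Y$, we have
$\eta^k=k!\,i^{k^2}\sum_{|I|=k}\theta_I\wedge\bar\theta_I$. By \eqref{eq:star},
the integrand is therefore a fixed non-zero constant times
\[
\sum_{|I|=k}|f^*\theta_I\wedge v|^2\,dV.
\]
So every $f^*\theta_I\wedge v$ vanishes, as claimed.

\proofstep{2}{We have $v=0$.}

Represent $\xi\in H^k(Y,\sh F\otimes g^*L)$ by a \v Cech cocycle
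$(s_{a_0\dots a_k})$ on a finite affine cover of $Y$. Let $(\chi_a)$ be a smooth
partition of unity on $Y$ subordinate to this cover. In the \v Cech-Dolbeault
double complex of the induced cover of $X$, the class $\iota(\xi)$ is represented
by the cocycle of $\dbar$-closed forms $(\kappa^j\wedge s_{a_0\dots a_k})$. The
usual passage from cocycles to global forms (compare \cite[\S9]{BT82}), carried
out with the partition of unity $(f^*\chi_a)$, gives the representative
\[
u=\pm\sum_{a_0,\dots,a_k}
f^*\bigl(\chi_{a_0}\,\dbar\chi_{a_1}\wedge\dots\wedge\dbar\chi_{a_k}\bigr)
\wedge\kappa^j\wedge s_{a_0\dots a_k}.
\]
Each term has as a factor the pullback of a $(0,k)$-form on $Y$. By the complex
conjugate of Step~1, it follows that $u\wedge\bar v=0$. But $\kappa^m\wedge v$ also
represents $\iota(\xi)$, so
\[
0=\ell(\iota(\xi))=\int_X\kappa^m\wedge v\wedge\bar v.
\]
By \eqref{eq:star}, this forces $v=0$.
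\end{proof}

\end{document}
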